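# Cylinder flows over arbitrary minimal translations of the torus

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* 37A20, 37A40, 11K38, 11J13.

**Abstract –** In 1983, Oren determined when the cylinder flow defined by the discrepancy of an interval is ergodic over an irrational rotation. We show that the same criterion holds for discs in the two-dimensional torus, and more generally for smooth, positively curved convex bodies in every dimension d ≥ 2 with d ≢ 1 (mod 4). The translation is only assumed to be minimal. We also determine the group of essential values in all cases.

## 1. Introduction and results.

The discrepancy of a Kronecker sequence with respect to a set may be viewed as a deterministic walk on the line. Its ergodicity is a classical question, well understood for intervals of the circle. We consider it here on tori of higher dimension.

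We first fix some notation. Let P be the Haar probability on T^d = R^d/Z^d. Let α ∈ R^d be *minimal*, which means that 1, α₁, …, α_d are linearly independent over Q. Given a set Ω ⊂ T^d of measure β, put φ = 1_Ω − β and

φ_n(x) = φ(x) + φ(x+α) + ⋯ + φ(x+(n−1)α),  φ_{−n}(x) = −φ_n(x−nα)  (n ≥ 0).

The *cylinder flow* is the map (x,t) ↦ (x+α, t+φ(x)) of T^d × 𝔾, where 𝔾 is the closure of Z + Zβ.

A real number t is an *essential value* if, for every set A of positive measure and every ε > 0, there is an integer n with

P{x ∈ A : x+nα ∈ A, |φ_n(x) − t| < ε} > 0.

The essential values form a closed subgroup E(φ) of 𝔾, which is unchanged when a coboundary is added to φ. The cylinder flow is ergodic if and only if E(φ) = 𝔾; see [11].

By a *curved body* we mean a convex body of R^d that projects injectively to T^d and whose boundary is C^∞ with positive Gaussian curvature. Any ball of radius less than 1/2 is an example.

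**Theorem.** *Let d ≥ 2 with d ≢ 1 (mod 4). Let α be minimal and let Ω be a curved body of volume β. If 1, α₁, …, α_d, β are linearly independent over Q, then E(φ) = R. Otherwise E(φ) = (1/m)Z, where m is the least positive integer such that mβ ∈ Z + Zα₁ + ⋯ + Zα_d.*

**Corollary.** *Under the same assumptions, the cylinder flow is ergodic if and only if β is rational or 1, α₁, …, α_d, β are linearly independent over Q.*

For instance, take a disc of area 1/2 in T². Step to the right when x+nα lies in the disc, and to the left otherwise. The resulting Z-extension is ergodic for every minimal α, whether it is algebraic, Liouville or singular.

For d = 1 and an interval Ω, the criterion of the Corollary is Oren's theorem [8], which followed the work of Schmidt [12] and of Conze and Keane [3] on β = 1/2. The basic tool on the circle is the Denjoy–Koksma inequality, which supplies times at which φ_n is uniformly bounded. Yoccoz [13] showed that it has no analogue on T². We refer to the survey of Dolgopyat and Fayad [4] for the higher-dimensional problem.

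The closest earlier work that we know of is that of Chevallier and Conze [2]. They give examples of ergodic cocycles over translations of T², assuming that the translation is badly approximable and that the discontinuities satisfy a Diophantine condition. To our knowledge, the case of a disc has not been treated in the literature.

The restriction on d is used only in the Fourier lower bound (2) below. We have not been able to remove it, and our proof does not cover polytopes.

The main task is to find one non-zero essential value. We start from a return of the walk near 0 and move the initial point across one discontinuity. Chaika and Robertson [1] also combine recurrence with jumps, in their work on interval exchanges. This argument fails at the time scales where the orbit is nearly periodic, because the discontinuities then come in clusters, and a priori these scales could carry almost all the returns. To treat them, we move the initial point inside a level set of the sum over one period.

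Section 2 describes the time scales by means of best approximations and of the dual linear form k·α. Section 3 studies the crossings of ∂Ω. Returns are counted in Section 4, and the Theorem and the Corollary are proved in Section 5.

## 2. Best approximations and resonant lattices.

We write |·| for the Euclidean norm, ‖·‖ for the distance to the nearest integer point, and e(t) = exp(2πit). Implied constants may depend on Ω and α.

Herz's formula [5] reads

φ̂(k) = |k|^{−(d+1)/2} ( A₊ e(−h_Ω(k) + (d+1)/8) + A₋ e(h_Ω(−k) − (d+1)/8) + O(1/|k|) ),

where h_Ω is the support function and A_± are positive continuous functions of k/|k|. It gives

(1) |φ̂(k)| ≪ |k|^{−(d+1)/2},

(2) |φ̂(k)| + |φ̂(2k)| ≫ |k|^{−(d+1)/2} for large |k|.

Indeed, put w = h_Ω(k) + h_Ω(−k). If the main terms for k and 2k were both small, then w and 2w would both be close to (d+3)/4 modulo 1. This is impossible when d ≢ 1 (mod 4). The same comparison of k and 2k is used by Parnovski and Sobolev [9].

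For a non-zero subgroup Γ of Z^d, let y_Γ be the length of its shortest non-zero vector, and set

a_Γ = y_Γ^{−(d+1)/2},  F_Γ(x) = Σ_{k∈Γ} φ̂(k) e(k·x).

Since Γ is y_Γ-separated, (1) gives

(3) Σ_{k∈Γ, |k|≥M} |φ̂(k)|² ≪ a_Γ² y_Γ/M  (M ≥ y_Γ).

In particular ‖F_Γ‖₂ ≪ a_Γ.

Our lattices will depend on a parameter tending to infinity. We call Γ *admissible* if y_Γ → ∞ and there is a threshold t_Γ > 0 with the following property. For every fixed K, eventually, a vector k with |k| ≤ Ky_Γ lies in Γ exactly when ‖k·α‖ ≤ t_Γ.

A positive integer q is a *best approximation* (see [6]) if δ_q := ‖qα‖ is smaller than ‖nα‖ for 1 ≤ n < q. If p is the integer point nearest to qα, then (p,q) is primitive. The lattice Γ_q = {k : k·p ≡ 0 mod q} therefore has index q. We abbreviate its data to y_q, a_q, F_q, and note that

(4) Σ_{0≤i<q} φ(x + ip/q) = qF_q(x).

**Lemma 1.** *We have y_q ≪ q^{1/d}, and y_q ≤ 2qδ_{q′} for every best approximation q′ < q. If qδ_q² → 0, then y_qδ_q → 0 and Γ_q is admissible with threshold 1/(2q).*

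*Proof.* The first bound is Minkowski's theorem. The vector w = q′p − qp′ is non-zero and has length at most 2qδ_{q′}. If, say, w₁ ≠ 0, then (w₂, −w₁, 0, …, 0) is a non-zero element of Γ_q. This gives the second bound.

Next, ‖k·α‖ ≤ |k|δ_q/q for k ∈ Γ_q, while ‖k·α‖ ≥ (1 − |k|δ_q)/q for k ∉ Γ_q. Since y_qδ_q ≪ q^{1/2}δ_q → 0, the threshold property follows. A shortest vector of Γ_q satisfies ‖k·α‖ → 0, so y_q → ∞ by minimality. ∎

On the dual side, put

τ(H) = max{ 1/‖k·α‖ : k ∈ Z^d, 0 < |k| ≤ H }.

By Dirichlet's theorem, τ(H) ≫ H^d. This function may grow arbitrarily fast. The next lemma shows that the walk is nevertheless almost linear at all but O(log H) dyadic scales below τ(H). The *logarithmic length* of an interval [N,N′] is log(N′/N).

**Lemma 2.** *For large H, there are at most d+1 intervals in [1, τ(H)], called quiet, whose complement has logarithmic length O(log H). Each quiet interval I lies beyond H^{d+2} and carries an admissible lattice Γ such that y_Γ ≤ H and*

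‖ sup_{|n|∈I} |φ_n/n − F_Γ| ‖₂ ≪ H^{−1/2} a_Γ.

*Proof.* Put Z = H^{d+2}, and let 𝒯 consist of 1 and of the numbers 1/‖k·α‖ with 0 < |k| ≤ Z.

There is no chain T₀ < ⋯ < T_{d+1} in 𝒯 with consecutive ratios at least Z^{d+1}. Indeed, the vectors corresponding to T₁, …, T_{d+1} would satisfy a non-trivial relation with integer coefficients c_i = O(Z^d). A sum Σ ±c_i/T_i would then be an integer. But its first non-zero term dominates the others, and its modulus is less than 1.

Hence 𝒯 is covered by d+1 intervals [T, TZ^{d+1}]. Enlarge each of them by the factor Z^{d+2} on both sides. The quiet intervals are the components of what remains of [1, τ(H)].

Let I = (N₁,N₂) be quiet. Each k with 0 < |k| ≤ Z is either *slow*, meaning ‖k·α‖ ≤ Z^{−d−2}/N₂, or *fast*, meaning ‖k·α‖ ≥ Z^{d+2}/N₁. Let Γ be generated by the slow vectors. The vector defining τ(H) is slow, so y_Γ ≤ H.

We claim that Γ contains no fast vector. For v = (k,l) ∈ Z^{d+1}, put θ(v) = k·α + l. Lift each slow k to a vector v with |θ(v)| = ‖k·α‖. By Cramer's rule, any v in the real span of these lifts has coordinates O(Z^d|v|) in a basis chosen among them. Thus |θ(v)| ≪ Z^{−2}|v|/N₂. Any k ∈ Γ with |k| ≤ Z has an integer lift v in this span, and |v| ≪ Z + |θ(v)|. Therefore |θ(v)| ≪ 1/(ZN₂), which proves the claim. It follows that Γ is admissible.

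The frequencies |k| ≤ Z contribute O(Z^{−2}) to φ_n/n − F_Γ, uniformly for |n| ∈ I. By (1) and the maximal ergodic theorem, the others contribute O(Z^{−1/2}) to the norm in the statement. Finally, Z^{−1/2} ≤ H^{−1/2}a_Γ. ∎

We shall need several of the functions F_Γ to be large at the same point. Put ξ(t) = min(1, max(0, 2t−1)). For a fixed κ > 0 and a list 𝓛 of lattices, set

f_𝓛 = Π_{Γ∈𝓛} ξ( |F_Γ| / (κa_Γ) ).

**Lemma 3.** *Consider lists of admissible lattices of bounded length.*

*(i) Suppose that y_Γ = o(M) for all Γ ∈ 𝓛. Then the part of f_𝓛 with frequencies |k| ≥ M tends to 0 in L². If also y_Γ ≫ M for all Γ ∈ 𝓛′, then ∫f_𝓛 f_𝓛′ = ∫f_𝓛 ∫f_𝓛′ + o(1).*

*(ii) For each m there is κ_m > 0 such that every list of length at most m satisfies*

liminf P{ |F_Γ| ≥ κ_m a_Γ for all Γ ∈ 𝓛 } ≥ κ_m.

*Proof.* By (3), we have ‖F_Γ(·+h) − F_Γ‖₂² ≪ a_Γ² y_Γ|h|. Hence ‖f_𝓛(·+h) − f_𝓛‖₂² ≪ |h| max y_Γ. Averaging over |h| ≤ 1/M gives the first assertion.

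Along a subsequence, any list splits into classes such that the ratios y_Γ/y_Γ′ are bounded within a class and tend to 0 or ∞ between classes. Order one class Γ₁, …, Γ_s by decreasing thresholds, and let a denote the common order of magnitude of the a_{Γ_j}. By admissibility and (3), replacing Γ_j by Γ₁ ∩ ⋯ ∩ Γ_j changes F_{Γ_j} by o(a) in L². We may thus assume that Γ₁ ⊃ ⋯ ⊃ Γ_s.

The factor of f_𝓛 belonging to this class has its spectrum in Γ₁. By the first assertion, it is asymptotically uncorrelated with the product over the classes having smaller y. So ∫f_𝓛 is, up to o(1), the product of the integrals over the classes. This proves (i).

For (ii), let 𝓕_j be the σ-algebra generated by the characters in Γ_j, so that F_{Γ_j} is the conditional expectation of φ on 𝓕_j. By (2) and (3), we have ‖F_{Γ_s}‖₁ ≫ a and ‖F_{Γ_s}‖₂ ≪ a. Hence |F_{Γ_s}| ≫ a on a set in 𝓕_s of measure ≫ 1.

Suppose that |F_{Γ_{j+1}}| ≫ a on a set A ∈ 𝓕_{j+1} of measure ≫ 1. Then ∫_A |F_{Γ_j}| ≥ ∫_A |F_{Γ_{j+1}}| ≫ a. By the L² bound, |F_{Γ_j}| ≫ a on a subset of A that lies in 𝓕_j and has measure ≫ 1. Induction and the product formula give (ii) along a subsequence, with a constant that may depend on the list.

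If no constant worked for all lists of length at most m, a diagonal choice would produce an admissible list for which no constant works along any subsequence. This would contradict what we have just proved. ∎

## 3. Crossing the boundary.

In this section ω ∈ R^d is arbitrary, and φ_n^ω denotes the ergodic sums over the translation by ω. All estimates are uniform in ω. Let μ be the surface measure on ∂Ω and ν the outer unit normal.

For L ≥ 2, we call N *L-regular* for ω if

‖nω‖ ≥ L/N for 1 ≤ n ≤ LN, and ‖k·ω‖ ≥ L/N for 0 < |k| ≤ L.

In that case N ≥ 2L, and both AN and N/A are (L/A)-regular for 1 ≤ A ≤ L/2.

**Lemma 4.** *If N is L-regular, there are unit vectors e₁, e₂ with the following property. Let χ ∈ C^∞(∂Ω) vanish wherever |ν·e₁| ≤ 2η or |ν·e₂| ≤ 2η. Then, for all M,*

(5) Σ_{0<|k|≤M, ‖k·ω‖≤1/N} |(χμ)^(k)| |k|^{(1−d)/2} ≪ M/N + 1/L.

*The constant depends only on Ω, η and bounds for the derivatives of χ.*

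*Proof.* By stationary phase, (χμ)^(k) ≪ |k|^{(1−d)/2}. If |k·e_j| < η|k| for some j, then the phase is not stationary on the support of χ. These coefficients are O(|k|^{−2d}) and contribute O(1/L), since only vectors with |k| > L occur. It remains to choose e₁, e₂ and to sum |k|^{1−d} over the other k.

For t a power of 2, consider the points (k,l) ∈ Z^{d+1} with |k| ≤ t and |k·ω + l| ≤ 1/N. Their span W_t increases with t, so at most one subspace of each dimension occurs. We estimate the part t/2 < |k| ≤ t of the sum according to dim W_t.

If dim W_t ≤ d−2, there are O(t^{d−2}) points, and these t contribute O(1/L) in total. If dim W_t = d+1, the number of points is at most a constant times the volume of the region, hence O(t^d/N). These t contribute O(M/N). If dim W_t = d−1, all the vectors k lie in one hyperplane, and we take e₁ normal to it.

If dim W_t = d, then W_t is given by an equation k·p + lq = 0, with (p,q) primitive and q ≥ 0. When q = 0, take e₂ parallel to p. When q ≥ 1, the vectors k span R^d and lie in a lattice of index q, so there are O(t^d/q) of them. For q ≥ N the total contribution is O(M/N).

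For 1 ≤ q < N, take e₂ parallel to u = qω − p. We have |u| ≥ L/N and |k·u| ≤ q/N. The condition |k·e₂| ≥ η|k| thus forces |k| ≤ q/(ηL), and the contribution is O(1/L). ∎

**Lemma 5.** *For every η > 0 there are ζ, K, L > 0 such that the following hold whenever N is L-regular.*

*(i) The set 𝔅 of z ∈ ∂Ω such that dist(z+nω, ∂Ω) ≤ ζ/N for some 0 < |n| ≤ N satisfies μ(𝔅) ≤ η.*

*(ii) For x outside a set of measure η, and for every h with K/N ≤ |h| ≤ 2K/N, there is n ∈ [0,N) with x+nω ∈ Ω and x+h+nω ∉ Ω.*

*Proof.* (i) Let Σ_j be the part of ∂Ω where |ν·e₁| ≥ jη and |ν·e₂| ≥ jη. The complement of Σ₄ has measure O(η). Take χ ≥ 0 as in Lemma 4 with χ = 1 on Σ₃, and put σ = 1/N.

Choose non-negative Schwartz functions w on R and ψ on R^d that are at least 1 on the ball of radius 2 and have Fourier transforms supported in the unit ball. Put ψ_σ = σ^{−d}ψ(·/σ). The indicator function of the σ-neighbourhood of ∂Ω is O(σ μ∗ψ_σ). We insert the weights w(n/N), expand in Fourier series and use Poisson summation in n. Then (5), with M = N, gives

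(6) Σ_{|n|≤N} μ{z ∈ Σ₃ : dist(z+nω, ∂Ω) ≤ σ} ≪_η 1.

We claim that, for ζ small, L large and 0 < |n| ≤ N,

(7) μ{z ∈ Σ₄ : dist(z+nω, ∂Ω) ≤ ζσ} ≪ ζ^{1/2} μ{z ∈ Σ₃ : dist(z+nω, ∂Ω) ≤ σ}.

Together with (6), this gives μ(𝔅) = O(η) for ζ small enough, which suffices.

Let ϱ be a smooth defining function of Ω in R^d, equal to the signed distance near ∂Ω. For each of the boundedly many relevant lifts v of nω, put g_v(z) = ϱ(z+v)/|v|. Together with their limits ν(z)·e as v → 0, where |e| = 1, the functions g_v form a compact family in C³(∂Ω).

At a zero of any function in this family, either the gradient is non-zero or the Hessian is definite. Indeed, the gradient can vanish only when ν(z+v) = −ν(z), and the two second fundamental forms then add.

Put s = σ/|v| ≤ 1/L. By compactness, the set {|g_v| ≤ s} is covered by boundedly many coordinate boxes of fixed size. On the double of each box, the first or the second derivative of g_v in one coordinate is bounded away from zero.

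On each line in that direction, the set {|g_v| ≤ ζs} consists of at most two intervals. Such an interval has length l ≪ (ζs)^{1/2}, and it contains a point where the derivative is at most 2ζs/l in modulus. By Taylor's formula, its dilate by a factor cζ^{−1/2} lies in {|g_v| ≤ s}, for a small constant c. This dilate has length O(L^{−1/2}), so it lies in Σ₃ if the interval meets Σ₄. Fubini's theorem gives (7).

(ii) By a finite covering, it suffices to treat the vectors h within an angle π/12 of a fixed unit vector e. Choose a Schwartz probability density w on R with ŵ supported in some interval [−A,A], and with mass outside [0,1] small compared with η.

Apply Lemma 4 at the scale N/A, with bands of small fixed width. Choose χ ≥ 0 accordingly, with ∫χ dμ = 1, supported where ν is within π/12 of e. Let ψ now be a smooth probability density supported in the unit ball, and put

σ = K/(20N),  g(x) = ((χμ)∗ψ_σ)(x + 4σe).

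When L is large, σ is small. The support of g then lies in Ω, and by convexity its translate by h is disjoint from Ω.

The function N^{−1} Σ_n w(n/N) g(x+nω) has mean 1. By (5) and the rapid decay of ψ̂, its variance is O(A/K + A/L). The terms with n ∉ [0,N) have small total mean. Hence, for K and then L large, some term with n ∈ [0,N) is non-zero, outside a set of measure η. ∎

**Lemma 6.** *Let η > 0.*

*(i) There are K, θ, L > 0 with the following property. If N is L-regular, then for x outside a set of measure η and every n with N ≤ |n| ≤ 2N, there is an integer j with |j| ≤ K such that φ_n^ω(x+h) − φ_n^ω(x) takes each of the values j and j+1 on a proportion at least θ of the ball |h| ≤ K/N.*

*(ii) There are K, L > 0 and a power of two b with the following property. If S is an L-regular power of two, then every x outside a set of measure η is S-good. This means that, whenever K/(2S) ≤ |h| ≤ K/S, the integer-valued function*

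Δ(n) = φ_n^ω(x+h) − φ_n^ω(x)  (0 ≤ n < S)

*has oscillation at most b, and is constant, with different values, on two of the b dyadic intervals of length S/b.*

*Proof.* Let K₀ be the constant of Lemma 5(ii). It suffices to obtain exceptional sets of measure O(η).

(i) By symmetry, let n > 0. Fix h₀ with |h₀| = K₀/N. Outside a set of measure η, some segment x + iω + [0,h₀] with 0 ≤ i < N meets ∂Ω, say at z = x + iω + h₁.

Apply Lemma 5(i) with 2N and η/K₀. The probability that one of these N segments meets 𝔅 is at most N|h₀|μ(𝔅) ≤ η, so we may assume that z ∉ 𝔅. On the ball |h − h₁| < ζ/(2N), all the terms of φ_n^ω(x+h) except the i-th are then constant. The i-th term takes each of its two values on at least a third of this ball.

Finally, |j| is controlled by the number of times in [0,2N) at which the orbit is within O(K₀/N) of ∂Ω. This number has mean O(K₀), and Markov's inequality applies.

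(ii) Take K = 4K₀. Lemma 5(ii), at the scale S/2, shows that Δ has a jump in [S/4, 3S/4) for every h in question. Jumps occur only at times n with dist(x+nω, ∂Ω) ≤ K/S. The number of these times has mean O(K), so for large b it is at most b outside a set of measure η.

Apply Lemma 5(i) with N = 2S/b and η/K, taking b ≥ 4K/ζ. If two of the above times n, n′ differ by at most 2S/b, then the boundary point nearest to x+nω lies in 𝔅. This event has probability O(Kμ(𝔅)) = O(η). Outside it, Δ is constant, with different values, on the two dyadic intervals adjacent to the one that contains our jump. ∎

## 4. Counting returns.

Throughout this section we assume that **E(φ) = {0}**.

**Lemma 7.** *Given K, θ, η > 0, there are r₀ > 0 and disjoint compact sets C₁, …, C_s, of total measure at least 1 − η, with the following property. Suppose that x and x′ lie in the same C_j and that ‖x+nα−x′‖ ≤ r, where 0 < r ≤ r₀. Then the inequalities 1/2 ≤ |φ_n(x+h)| ≤ K hold on a proportion less than θ of the ball |h| ≤ r.*

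*Proof.* If a compact set 𝒦 ⊂ R contains no essential value, there is a set B of positive measure such that, almost surely, φ_n(x) ∉ 𝒦 whenever x and x+nα lie in B; see [11, Proposition 3.8]. Take 𝒦 = {1/4 ≤ |t| ≤ K+1}.

Cut each translate B + iα into pieces on which φ_{−i} varies by less than 1/4. By the cocycle identity, almost no return to one such piece satisfies 1/2 ≤ |φ_n| ≤ K. These pieces cover almost all of T^d. We may therefore choose finitely many disjoint sets B_j with the same property and total measure greater than 1 − η/2.

By the theorems of Lebesgue and Egorov, there are r₀ and compact sets C_j ⊂ B_j, of total measure at least 1 − η, such that B_j has density at least 1 − 2^{−d−1}θ in every ball of radius at most 2r₀ centred in C_j. Both x+h and x+h+nα then lie in B_j, except for a proportion less than θ of the h. ∎

For A ⊂ T^d, define

ℓ_A(x,N,r) = #{ |n| ≤ N : x+nα ∈ A, |φ_n(x)| ≤ r },  ℓ(x,N) = ℓ_{T^d}(x,N,1).

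**Lemma 8.** *For measurable sets A, A′, and for N′ ≥ N ≥ 1 and r ≥ 1, we have*

∫_A ℓ_{A′}(x,N′,r) / ℓ_A(x,N,1) dx ≪ (N′/N) r P(A′).

*Proof.* Plot the points (i, φ_i(x)), and tile the plane by boxes of width N and height 1. Sum the integrand at x+iα over those points of one box for which x+iα ∈ A. Each denominator is at least the number of these points. The sum is therefore at most the number of points with x+iα ∈ A′ in the box enlarged by N′ horizontally and by r vertically. Each point lies in O(rN′/N) enlarged boxes. Now sum over 0 ≤ i < M, integrate in x, divide by M, and let M → ∞. ∎

From now on Y tends to infinity and λ = log Y. A term o(1) that depends on x tends to zero in measure, and "with high probability" means outside a set of measure o(1). Put

R(N) = ∫ max_{|n|≤N} |φ_n| dx,  V(N) = λ^{−1} log(N/R(N)),  u(x,N) = λ^{−1} log ℓ(x,N).

For N′ ≥ N ≥ 1, subadditivity gives R(N′) ≪ (N′/N)R(N). Thus V is non-negative and non-decreasing, up to o(1). Lemma 8, with r = 1 and with r = λR(N), gives

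(8) u(x,N′) ≤ u(x,N) + λ^{−1} log(N′/N) + o(1),

(9) u(x,N) ≥ V(N) − o(1).

At regular scales, (8) can be much improved.

**Lemma 9.** *Suppose that [N,N′] has logarithmic length O(λ) and that, for every fixed L, all its points are eventually L-regular for α. Then u(x,N′) = u(x,N) + o(1).*

*Proof.* Fix η. Take K and θ from Lemma 6(i), and apply Lemma 7 with K+2, θ, η. For x ∈ C_j put ℓ*(x,M) = ℓ_{C_j}(x,M,1), and let C be the union of the C_j.

Let M ∈ [N,N′], and let x ∈ C lie outside the exceptional set of Lemma 6(i) at the scale M. Suppose that M < |n| ≤ 2M and |φ_n(x)| ≤ 1. One of the two values of φ_n(x+h) given by that lemma has modulus in [1/2, K+2]. By Lemma 7, the points x and x+nα cannot lie in the same C_j.

Hence ℓ*(x,2M) = ℓ*(x,M) outside a set of measure η. By Lemma 8, the ratio of these two quantities has integral O(1) over C. The Cauchy–Schwarz inequality then gives

∫_C log( ℓ*(x,2M)/ℓ*(x,M) ) dx ≪ η^{1/2}.

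Summing over dyadic scales, we get ∫_C log(ℓ*(x,N′)/ℓ*(x,N)) dx ≪ η^{1/2}λ. By Lemma 8 again, λ^{−1} log(ℓ/ℓ*) = o(1) on C at the scales N and N′. Since η is arbitrary, the lemma follows. ∎

We now decompose the time axis. Fix a small ε > 0 and put

N₀ = τ(Y^ε),  N_∞ = τ(Y) Y^{d+3}.

In [1,N₀] we use the quiet intervals of Lemma 2 for H = Y^ε. What is left there has logarithmic length O(ελ). In [N₀,N_∞] we use the quiet intervals for H = Y. What is left there is a set 𝒜 with O(1) components and logarithmic length O(λ).

The *range* of a best approximation q is the interval [q/λ, λ/δ_q]. It is empty unless qδ_q ≤ λ². If N lies in no range, then ‖nα‖ ≥ λ/N for 1 ≤ n ≤ λN. The points of 𝒜 outside all ranges are therefore eventually L-regular, for every fixed L.

Let 𝒬 be the set of best approximations whose range meets 𝒜, except that among those below N₀ we keep only the largest. Their ranges still cover the same part of 𝒜. For q ∈ 𝒬 we have qδ_q² ≤ λ³/N₀ → 0, so Γ_q is admissible.

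If q ∈ 𝒬 and q ≥ N₀, then y_q > Y^ε, since a shortest vector of Γ_q satisfies ‖k·α‖ < 1/q. By Lemma 1,

(10) the range of q begins later than every earlier range ends, by a factor at least y_q/(2λ²).

It follows that #𝒬 = O(1/ε). Put

J_q = 1/(qδ_q),  ρ_q = R(q)/(qa_q),  G(N) = λ^{−1} Σ_{q∈𝒬} log⁺ min(N/q, J_q, ρ_q).

**Proposition.** *Let 1 ≤ N ≤ N_∞ and fix κ > 0. Consider the set where |F_Γ| ≥ κa_Γ for the lattices of all the quiet intervals, and for all Γ_q with q ∈ 𝒬 and q ≤ λN. On this set,*

(11) u(x,N) ≤ G(N) + O(ε) + o(1).

*Moreover,*

(12) G(N) − o(1) ≤ V(N) ≤ G(N) + O(ε) + o(1).

*The constants in O(ε) depend only on d.*

*Proof.* We add up the increments of u over boundedly many intervals.

On a quiet interval, Lemma 2 shows that |φ_n(x)| ≥ κ|n|a_Γ/2 > 1 throughout, with high probability on the given set. The increment is thus o(1). The rest of [1,N₀] contributes O(ε) + o(1), by (8). The part of 𝒜 outside the ranges contributes o(1), by Lemma 9.

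Consider the part below N of the range of some q ∈ 𝒬. By (8), it contributes at most λ^{−1} log⁺ min(N/q, J_q) + o(1).

With high probability, the q points x + ip/q stay at distance more than 1/(λq) from ∂Ω. Then φ_n(x) = φ_n^{p/q}(x) for |n| ≤ 1/(λδ_q). If n = jq + s lies in this interval, with |s| < q ≤ |n|, then (4) gives, with high probability,

|φ_n(x)| ≥ |j|κqa_q − λR(q).

This exceeds 1 once |j| ≥ λ² max(1, ρ_q). So ℓ(x,·) is constant between 2λ²q max(1, ρ_q) and 1/(λδ_q), if the first of these numbers is the smaller. By (8), the contribution of the range is therefore also at most λ^{−1} log⁺ρ_q + o(1). This proves (11).

By Lemma 3(ii), the set in the statement has measure bounded below when κ is small. Hence (9) and (11) give the upper bound in (12).

For the lower bound, only the q with qδ_q ≤ 1 matter. For these, the functions |φ_q − qF_q| and sup_{|s|≤q} |φ_q(·+sα) − φ_q| both have integral O(qδ_q) = O(1). Also qa_q ≫ q^{1/4}, by Lemma 1. Writing φ_{s+jq}(x) = φ_s(x) + φ_{jq}(x+sα), we obtain R(N) ≪ R(q) + Na_q for all N ≥ q. Therefore

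(13) V(N) ≥ V(q) + λ^{−1} log⁺ min(N/q, ρ_q) − o(1)  (N ≥ q, qδ_q ≤ 1).

Summing (13) over the disjoint intervals [q, min(N, 1/δ_q)] completes the proof. ∎

## 5. Proof of the Theorem and of the Corollary.

We first show that E(φ) ≠ {0}. Suppose the contrary, so that Section 4 applies.

### Choice of a period.

Splitting the Fourier series of φ at |k| = Y gives R(N) ≪ Y^d τ(Y) + NY^{−1/2}. Hence V(N) ≥ 1/2 − o(1) for N = τ(Y)Y^{d+1}.

Apply (12) with one small fixed value of ε. Since #𝒬 is bounded, there is a constant γ ∈ (0, 1/2) such that, for all large Y, some best approximation q ≤ τ(Y)Y^{d+1} satisfies min(J_q, ρ_q) ≥ Y^γ. Increasing Y, we obtain a sequence of pairs (q,Y), with Y → ∞, such that

q ≤ τ(Y)Y^{d+1},  min(J_q, ρ_q) = Y^γ.

From now on we work along this sequence, and ε is again at our disposal. The lattice Γ_q is admissible. Put c = γ/(2d+2). As R(q) ≪ q, we have ρ_q ≪ 1/a_q, and so

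(14) y_q ≫ Y^{4c}.

We claim that

(15) J_q ≥ Y^γ,  ρ_q = Y^{γ+o(1)}.

Otherwise, along a subsequence, J_q = Y^γ and ρ_q ≥ Y^{γ+c′} for some c′ ∈ (0,c]. Put N = Y^{c′}/δ_q, which is at most N_∞.

An element q′ < q of 𝒬 satisfies 1/δ_{q′} < q, by Lemma 1. An element q″ > q of 𝒬 satisfies y_{q″} ≥ y_q, by the threshold property, and hence q″ ≥ y_q/(2δ_q) > N. Thus G(N) − G(q) ≤ γ. On the other hand, (13) gives V(N) − V(q) ≥ γ + c′ − o(1). For small ε this contradicts (12), and (15) follows.

Put ω = p/q and D = φ_q^ω = qF_q. The function D is invariant under translation by ω. Let 𝒮 be the set of powers of two in [qY^{−c}, qY^{−c/4}].

If q′ is the best approximation preceding q, then ‖nω‖ ≥ δ_{q′}/2 ≥ y_q/(4q) for 1 ≤ n ≤ q/2. Also ω → α. By (14), the elements of 𝒮 are therefore eventually L-regular for ω, for every fixed L.

### A weight function.

We must work on the set where (11) holds. Its measure depends on ε, and we need to keep certain constants independent of ε.

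Let 𝓛 consist of Γ_q, the lattices of the quiet intervals, and the Γ_{q′} with q′ ∈ 𝒬 and q′ < q. Let y* be the least length of a non-zero k with ‖k·α‖ ≤ Y^{2c}/q. Note that y* ≤ y_q.

Before choosing ε, pass to a subsequence along which λ^{−1} log y* converges in [0,∞]. For a given ε, pass to a further subsequence along which each Γ ∈ 𝓛 is either *old*, meaning y_Γ = o(y*), or *new*, meaning y_Γ ≫ y*.

The number of new lattices is at most a constant m₀ independent of ε. If the limit of λ^{−1} log y* is positive, this follows from (10). If the limit is zero, then N₀ ≥ qY^{−2c}. By Lemma 1 and (14), the range of every q′ < q then ends before N₀, and 𝓛 has at most 2d+3 elements.

Put κ₀ = κ_{m₀}. Form the functions f_old, f_new and f = f_old f_new of Lemma 3, with κ > 0 small in terms of ε and κ₀. That lemma gives

(16) ∫f_old ≥ κ − o(1),  ∫f ≥ κ₀ ∫f_old − o(1).

If 0 < |k| < y*, then ‖k·ω‖ ≥ Y^{2c}/(2q). Hence Lemma 3(i) also gives, uniformly for integers S ≥ qY^{−c},

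(17) ‖ S^{−1} Σ_{0≤i<S} f_old(·+iω) − ∫f_old ‖₂ → 0.

### The level sets of D.

Let v(x,r) be the measure of {h : |h| ≤ r, D(x+h) = D(x)}. Partition the torus into cubes of diameter at most r and side comparable to r. On the intersection of a cube with a level set of D, the function v(·,r) is at least the measure of that intersection. Also, D takes on average O(1+qr) values on a cube. Summing over these intersections, we get, for small r,

(18) ∫ v(x,2r)/v(x,r) dx ≪ 1,  ∫ r^d/v(x,r) dx ≪ 1 + qr.

For a constant K to be chosen and for S ∈ 𝒮, put t_S(x) = v(x, K/S) / v(x, K/(2S)). Call S *wide* for x if t_S(x) ≥ 6/5. Telescoping, and using the second bound of (18) at the largest radius, we find

Σ_{S∈𝒮} log t_S(x) ≥ (3cd/4 − c − o(1))λ ≥ (c/2 − o(1))λ.

The scales that are not wide contribute at most cλ/5, so the wide ones contribute at least cλ/4 with high probability.

By the first bound of (18), we have Σ t_S ≪ λ/κ₀ outside a set of measure κ₀/4. Now apply the Cauchy–Schwarz inequality and the bound (log t)² ≤ t for t ≥ 1. Outside an ω-invariant set U of measure at most κ₀/4 + o(1), every x has at least 2c₁λ wide scales. Here c₁ > 0 depends on neither K nor ε. By (16) and (17),

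∫_U f ≤ (1/4) ∫f + o(1).

Let Q be the largest power of two not exceeding q. Consider the pairs (x,i) ∈ T^d × {0, …, Q−1} with the uniform probability. Write x_i = x + iω, and give the pair the weight f(x_i).

Choose η, independent of ε, such that η·#𝒮/κ₀ ≤ c₁λ/4. Take K and b = 2^t from Lemma 6(ii) for this η. For S ∈ 𝒮, call the dyadic block [i₀, i₀+S) *good* if x_{i₀} is S-good. Call S *useful* for (x,i) if it is wide for x and the dyadic block of length S containing i is good.

By (17), the pairs whose block of length S is not good have total weight at most

η ∫f_old + o(1) ≤ (η/κ₀) ∫f + o(1).

By Markov's inequality, the pairs for which this happens at more than c₁λ scales have weight at most (1/4)∫f + o(1). We conclude that, with probability at least κ′ := κκ₀/3,

(19) f(x_i) > 0, and (x,i) has at least c₁λ useful scales.

Note that c₂ := c₁/(bt) does not depend on ε.

### A large class of times.

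Put J = Y^γ/λ and r = (J+2)δ_q. By (15), qr → 0. Apply Lemma 7 with b+1 in place of K, with θ = 1/2, and with an exceptional measure that is small compared with κ′/b. Let W be the set of points that lie in no C_j, or whose ω-orbit comes within 2r of ∂Ω.

If z ∉ W, |h| ≤ r and |n| ≤ (J+2)q, then φ_n(z+h) = φ_n^ω(z). Lemma 7 therefore gives the following rule.

(20) If z and z+nω lie outside W and in the same C_j, and |n| ≤ (J+2)q, then |φ_n^ω(z)| ∉ [1/2, b+1].

Call z *safe* if z ∉ W and, for every r′ ≤ 1/4, the set W occupies a proportion less than 1/(6b) of {z+h : |h| ≤ r′, D(z+h) = D(z)}. The centred maximal operator of any Radon measure satisfies a weak (1,1) inequality with a constant depending only on d; see [7, Theorem 2.19]. Applying this to each level set of D, we see that the unsafe points have measure O(bP(W)). We may assume that this is at most κ′/4.

Let S₀ be the largest power of two with R(S₀) ≤ qa_q/λ. It exists because qa_q ≫ q^{1/4} ≫ Y^{2c}. By subadditivity and the bound ρ_q ≥ Y^γ,

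R(S₀) ≫ qa_q/λ,  S₀ ≪ qY^{−γ}.

In particular, S₀ ≤ S/b for all S ∈ 𝒮.

By Markov's inequality, the Proposition and Fubini's theorem, we can fix x and at least κ′Q/2 indices i such that (19) holds, x_i is safe, and

κqa_q/2 ≤ |D(x)| ≤ λqa_q,

max_{|n|≤q} |φ_n(x_i)| ≤ λR(q),  max_{|n|≤S₀} |φ_n(x_i)| ≤ qa_q/λ^{1/2},

(21) ℓ(x_i, S₀) ≤ Y^{O(ε)+o(1)} S₀/R(S₀).

Write D for D(x). Divide R/DZ into O(|D|) arcs of length at most 1/4, and divide R into intervals of length J|D|. Sort the chosen indices i according to the set C_j containing x_i, and according to the arc and the interval containing φ_i^ω(x).

The values φ_i^ω(x) differ from one another by at most λR(q). By (15), there are thus at most qa_qY^{o(1)} classes. Some class 𝒞 therefore satisfies

(22) #𝒞 ≥ Y^{−o(1)}/a_q.

For i, i′ ∈ 𝒞, there is an integer j with |j| ≤ J+1 such that

(23) |φ^ω_{i′−i+jq}(x_i)| = |φ^ω_{i′−i}(x_i) + jD| ≤ 1/4.

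### The class has holes.

Let S be useful for some i ∈ 𝒞. We claim that 𝒞 misses one of the b sub-blocks of length S/b of the dyadic block of length S containing i.

Suppose not, and choose one element of 𝒞 in each sub-block. Since S is wide, the vectors h with

K/(2S) < |h| ≤ K/S,  D(x+h) = D

form a set of measure at least v(x, K/S)/6. The b chosen points are safe, so one such h moves all of them to points outside W. As h is small and the C_j are disjoint compact sets, all these points remain in the same C_j.

The block is good, so the function Δ of Lemma 6(ii) takes different values at two of the chosen indices, say i and i′. Let n = i′ − i + jq be as in (23). Because D(x+h) = D, the j complete periods contribute equally to φ_n^ω(x_i+h) and to φ_n^ω(x_i). These two sums thus differ by the difference of the two values of Δ, which is a non-zero integer of modulus at most b. Hence

3/4 ≤ |φ_n^ω(x_i+h)| ≤ b + 1/4.

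This contradicts (20) and proves the claim.

We now count the dyadic blocks of length S₀ that meet 𝒞, by the usual argument for porous sets. For each i ∈ 𝒞, at least c₁λ/t useful scales have log₂S in one residue class modulo t. This splits 𝒞 into t parts.

For one part, consider the tree formed by the dyadic blocks of length Q, of length S₀, and of the intermediate lengths in that residue class. Descend from the root, choosing at each step uniformly among the children that meet 𝒞. By the claim, a leaf meeting this part is reached with probability at least

(S₀/Q)(1 − 1/b)^{−c₁λ/t} ≥ (S₀/Q) Y^{c₂}.

So 𝒞 meets at most t(Q/S₀)Y^{−c₂} blocks of length S₀.

If i, i′ ∈ 𝒞 lie in one such block, then φ^ω_{i′−i}(x_i) = φ_{i′−i}(x_i) = o(|D|), which forces j = 0 in (23). The block thus contains at most ℓ(x_i,S₀) elements of 𝒞. By (21),

#𝒞 ≤ Y^{−c₂+O(ε)+o(1)} q/R(S₀) ≤ Y^{−c₂+O(ε)+o(1)}/a_q.

For ε small compared with c₂, this contradicts (22). Therefore E(φ) ≠ {0}.

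### Determination of E(φ).

For every L there are arbitrarily large L-regular scales for α. If only finitely many best approximations satisfy qδ_q ≤ L², then all large N are L-regular. Otherwise y_q → ∞ along these q, and Lemma 1 shows that N = q/(2L) is eventually L-regular.

Suppose that E(φ) ≠ R, so that E(φ) = sZ for some s > 0. The cocycle φ modulo sZ has no non-zero essential value and takes its values in a compact group. It is therefore a coboundary [11, Chapter 3]. Thus

e(φ_n(x)/s) = g(x+nα)/g(x)

for a measurable function g of modulus 1. It follows that, uniformly in n,

∫ |e((φ_n(x+h) − φ_n(x))/s) − 1| dx ≤ 2‖g(·+h) − g‖₁ → 0  (h → 0).

Take a large regular N and an integer n ∈ [N,2N], and average over |h| ≤ K/N. By Lemma 6(i) with η = 1/2, the average of the left-hand side is at least θ|e(1/s) − 1|/2. Hence m′ = 1/s is an integer. The constant e(m′φ) = e(−m′β) is then an eigenvalue of the translation, so

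m′β ∈ Z + Zα₁ + ⋯ + Zα_d.

If 1, α₁, …, α_d, β are linearly independent, this is impossible, and E(φ) = R.

Otherwise, let m be as in the Theorem and write mβ ≡ k·α (mod 1) with k ∈ Z^d. Denoting the fractional part by {·}, the function

φ(x) + ( {k·(x+α)} − {k·x} )/m

takes its values in (1/m)Z. Hence E(φ) ⊂ (1/m)Z, so E(φ) = (1/m′)Z with m′ dividing m. By the minimality of m, we have m′ = m. This proves the Theorem.

If β is rational with denominator m, then 𝔾 = (1/m)Z = E(φ). If β is irrational, then 𝔾 = R, and E(φ) = R exactly when 1, α₁, …, α_d, β are linearly independent. This proves the Corollary. ∎
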